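\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pp}{\mathbb P}
\newcommand{\ri}{\operatorname{ri}}
\newcommand{\essinf}{\operatorname*{ess\,inf}}

\begin{document}
\title{Large deviations for Markov jump processes with an arbitrary jump density in locally stationary environments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study rescaled Markov jump processes generated by convolution type operators whose coefficient is continuous in the slow variables and stationary ergodic in the fast ones. For an arbitrary jump density we prove a quenched weak large deviation principle for the trajectories in $L^1$, with a deterministic rate function. It is a full principle with a good rate function if and only if the density has some exponential moment. Such a principle holds in the Skorokhod space if and only if the density has all exponential moments. This extends a theorem of Piatnitski, Pirogov and Zhizhina from locally periodic to random media and replaces their assumptions on the kernel with a necessary and sufficient one.
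\end{abstract}

\section{Introduction}

This work determines for which jump densities $a$ the Markov processes $\xi^\eps(t)$, $0\le t\le T$, with generators
\begin{equation}\label{gen}
A^\eps u(x)=\frac1{\eps^{d+1}}\int_{\R^d}a\Big(\frac{x'-x}\eps\Big)
\Lambda\Big(x,x',\frac x\eps,\frac{x'}\eps,\omega\Big)\big(u(x')-u(x)\big)\,dx'
\end{equation}
obey a large deviation principle (LDP) in the path space as $\eps\to0$. The coefficient $\Lambda$ lies between two positive constants, is continuous in the slow variables, and is a stationary ergodic random field in the fast variables. The results are quenched: they hold for almost every realization $\omega$ of the medium. Periodic, locally periodic and slowly varying media are particular cases.

For Markov processes with slowly varying coefficients the theory goes back to Freidlin and Wentzell \cite{FW,We}. Diffusions with a periodic microstructure were treated in \cite{Ba,FS}. For processes with independent increments it is known that, when only small exponential moments exist, the rate function is finite on some discontinuous paths; see \cite{LS,Mo} and the extended principles of \cite{BM}.

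The closest earlier result is due to Piatnitski, Pirogov and Zhizhina \cite{PPZ}. They obtained the LDP for \eqref{gen} in the Skorokhod space under three assumptions: the medium is locally periodic, $a(z)\le Ce^{-k|z|^p}$ with $p>1$, and $a$ charges every open half-space bounded by a hyperplane through the origin. Their Hamiltonian comes from a spectral problem on the torus, a tool that is not available in a random medium.

In ergodic media, quenched principles are known for lattice walks with bounded steps \cite{Ze,Va,RSY,CDRRS} and for diffusions \cite{KRV,AT}. Related nonlocal problems are KPP equations in heterogeneous media \cite{Zh,LZ} and Hamilton--Jacobi--Bellman equations with a translation invariant stable-like term and a random Hamiltonian \cite{JZ}. As far as we know, a path space LDP for \eqref{gen} in a random medium has not been obtained before, even for bounded compactly supported kernels.

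We construct a deterministic Lagrangian $L(x,v)$, convex in $v$, and prove the following in Theorem \ref{t_main}.
\begin{itemize}
\item For \emph{every} probability density $a$ the weak LDP holds in $L^1$. The rate function is the lower semicontinuous envelope of $\int_0^TL(\gamma,\dot\gamma)\,dt$.
\item The full LDP with a good rate function holds in $L^1$ \emph{if and only if} $\int e^{\theta|z|}a(z)\,dz<\infty$ for some $\theta>0$. The rate function is then
$$
\int_0^TL(\gamma,\dot\gamma)\,dt+\int_{[0,T]}h(d\gamma^{\rm s})
$$
on paths of bounded variation. Here $d\gamma^{\rm s}$ is the singular part of $d\gamma$, and $h$ depends on $a$ but not on the medium.
\item The LDP with a good rate function holds in the Skorokhod space \emph{if and only if} $\int e^{\theta|z|}a(z)\,dz<\infty$ for all $\theta>0$. The rate function is then $\int_0^TL(\gamma,\dot\gamma)\,dt$ on absolutely continuous paths.
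\end{itemize}
In the setting of \cite{PPZ} our Lagrangian coincides with theirs. We keep their two-sided bound on $\Lambda$ and their continuity assumption, and we do not treat time-dependent media.

The use of the subadditive ergodic theorem follows \cite{Va,CDRRS}. Locally uniform estimates are obtained by combining Egorov's theorem with the multiparameter ergodic theorem, a device familiar from \cite{KRV,AT}. Freezing of the slow variables is classical \cite{We}. The main new ingredient is a Harnack type inequality on the exponential scale, Proposition \ref{p_harnack}. It holds although $a$ may be unbounded, may have no moments, and may allow jumps only in a narrow cone.

Section \ref{s_setup} lists the assumptions. Section \ref{s_indep} collects estimates that come from comparison with compound Poisson processes. In Section \ref{s_stat} we freeze the slow variables, construct the Lagrangian and identify the Hamiltonian. The general case, with the main theorem, is the subject of Section \ref{s_gen}.

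\section{Problem setup}\label{s_setup}

Let $Q=[0,1)^d$, and let $B(y,r)$ denote an open ball. Let $(\Omega,\mathcal F,\mathbf P)$ be a complete probability space with an ergodic measure preserving action $\{\tau_k\}_{k\in\Z^d}$. About the kernel we only assume that it is a Borel function with
\begin{equation}\label{a}
a\ge0,\qquad \int_{\R^d}a(z)\,dz=1.
\end{equation}
(The kernel in \cite{PPZ} is our $a(-z)$.) We put
$$
\mathcal M(\theta)=\int e^{\theta|z|}a(z)\,dz,\qquad \hat a(\lambda)=\int e^{\lambda\cdot z}a(z)\,dz,
$$
$$
\Theta=\{\lambda:\hat a(\lambda)<\infty\},\qquad h(v)=\sup_{\lambda\in\Theta}\lambda\cdot v .
$$
The set $\Theta$ is convex and contains $0$. Its relative interior is denoted by $\ri\Theta$.

The function $\Lambda(x,x',y,y',\omega)$ is jointly measurable and satisfies
\begin{gather}
\Lambda(x,x',y+k,y'+k,\omega)=\Lambda(x,x',y,y',\tau_k\omega),\qquad k\in\Z^d,\label{stat}\\
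0<\Lambda^-\le\Lambda\le\Lambda^+<\infty,\label{ell}\\
|\Lambda(x_1,x_1',y,y',\omega)-\Lambda(x_2,x_2',y,y',\omega)|\le\nu(|x_1-x_2|+|x_1'-x_2'|),\label{cont}
\end{gather}
where $\nu(r)\to0$ as $r\to0$. Without loss of generality $\Lambda^-\le1\le\Lambda^+$, and $\nu$ is bounded, increasing and concave, hence subadditive.

Finally, define the total jump rate and its essential infimum by
$$
G(x,y,\omega)=\int a(z)\Lambda(x,x,y,y+z,\omega)\,dz,\qquad g(x)=\essinf_{Q\times\Omega}G(x,\cdot,\cdot).
$$
We adopt the normalization
\begin{equation}\label{norm}
\text{for almost every }\omega,\qquad G(x,y,\omega)\ge g(x)\quad\text{for all }x,y\in\R^d.
\end{equation}

\begin{remark}
Condition \eqref{norm} is automatic if $G$ is continuous in $y$. In general, by \eqref{cont}, it fails only on a stationary null set of pairs $(y,\omega)$, and it is restored by putting $\Lambda=\Lambda^+$ for these pairs. This affects only processes that start in a Lebesgue null set.

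Some such convention is needed even in periodic media, and it is implicit in \cite{PPZ}, where $-\min G$ is taken as the top of the continuous spectrum. Indeed, let $\Lambda=1$ for $y\in\Z^d$ and $\Lambda=2$ otherwise. The process started at $0$ stays there with probability $e^{-T/\eps}$. The medium $\Lambda\equiv2$ gives this path the rate $2T(1-\inf\hat a)$, which exceeds $T$ if $\inf\hat a<1/2$.
\end{remark}

\begin{remark}
Locally periodic media correspond to a one-point space $\Omega$. Media that are stationary and ergodic under a measurable action of $\R^d$ on a separable probability space are covered after a change of the unit of length. Indeed, such an action has countably many eigenfrequencies, so its restriction to $r\Z^d$ is ergodic for all but countably many $r$.
\end{remark}

The process $\xi^\eps$ starts at a point $x^\eps$, where $x^\eps\to x^0$. Its law for a fixed $\omega$ is denoted by $\Pp$. It satisfies the \emph{LDP} with a lower semicontinuous rate function $I$ if
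$$
\liminf_{\eps\to0}\eps\log\Pp(\xi^\eps\in O)\ge-\inf_OI,\qquad
\limsup_{\eps\to0}\eps\log\Pp(\xi^\eps\in F)\le-\inf_FI
$$
for all open $O$ and closed $F$. The LDP is \emph{weak} if the second bound is required only for compact $F$. The function $I$ is \emph{good} if its sublevel sets are compact.

\section{Comparison with processes with independent increments}\label{s_indep}

In this section $X$ is any process that jumps from $y$ to $y+z$ at time $t$ with intensity $\kappa(t,y,z)a(z)\,dz$, where $\kappa$ is Borel and $\Lambda^-\le\kappa\le\Lambda^+$. Its law for $X_0=y$ is $P_y$. The process $\eps^{-1}\xi^\eps(\eps t)$ is of this type.

Expanding in the number of jumps gives the inequalities between measures
\begin{equation}\label{twosided}
e^{-\Lambda^+t}\sum_{n\ge0}\frac{(\Lambda^-t)^n}{n!}a^{*n}\ \le\ P_y(X_t-y\in\cdot\,)\ \le\ \sum_{n\ge0}\frac{(\Lambda^+t)^n}{n!}a^{*n},
\end{equation}
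where $a^{*0}=\delta_0$. The jumps of $X$ can be obtained by thinning a Poisson point process of intensity $\Lambda^+a(z)\,dz\,dt$. Hence the sum $V(t,t')$ of the lengths of the jumps in $(t,t']$ is dominated by a compound Poisson variable that does not depend on $y$ or $\kappa$. In particular,
\begin{equation}\label{var}
P_y(V(t,t')>r)\le\exp\{-\theta r+\Lambda^+(t'-t)\mathcal M(\theta)\},\qquad\theta>0.
\end{equation}

The process need not be able to move in every direction. It can, however, always reach a ball that travels with a certain velocity $b$.

\begin{lemma}\label{l_spread}
There are $b\in\R^d$ and $\rho,C_0>0$, depending only on $a$ and $\Lambda^\pm$, such that for all $t\ge C_0$, all $y$ and all Borel sets $S\subset B(y+tb,\rho t)$,
$$
P_y\Big(X_t\in S,\ \sup_{u\le t}|X_u-y|\le C_0t\Big)\ge e^{-C_0t}|S|.
$$
\end{lemma}

\begin{proof}
Choose $M$ so that $\tilde a=\min(a,1)\mathbf 1_{B(0,M)}$ has a positive integral. The function $\tilde a*\tilde a$ is continuous and not identically zero, so $\tilde a*\tilde a\ge c\mathbf 1_{B(b,4\rho)}$ for some $b$ and $c,\rho>0$. Let $|z-nb|<2\rho n$. Integrating over intermediate points $z_i\in B(iz/n,\rho)$, $0<i<n$, we get $\tilde a^{*2n}(z)\ge c^n|B(0,\rho)|^{n-1}$.

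Take $n=\lfloor t\rfloor$. For large $t$ we have $B(tb,\rho t)\subset B(nb,2\rho n)$. The trajectories with exactly $2n$ jumps, all shorter than $M$, stay within distance $2Mt$ of $y$. They give $X_t-y$ a density not less than
$$
e^{-\Lambda^+t}\frac{(\Lambda^-t)^{2n}}{(2n)!}\tilde a^{*2n}\ge e^{-\Lambda^+t}(\Lambda^-/2)^{2n}\tilde a^{*2n}.\qedhere
$$
\end{proof}

\begin{lemma}\label{l_change}
For each $p>1$ there is $c_p=c_p(\Lambda^\pm)$ with the following property. Let $P_y$ and $P_y'$ correspond to $\kappa$ and $\kappa'$. Let $\mathcal E$ be an event determined by the path on $[0,s]$, on which
$$
\int_0^s\!\!\int|\kappa-\kappa'|(t,X_t,z)\,a(z)\,dz\,dt\le r .
$$
Then $P_y(\mathcal E)^p\le e^{c_pr}P_y'(\mathcal E)$.
\end{lemma}

\begin{proof}
Put $\phi=\kappa/\kappa'$ and $q=p/(p-1)$. The density of $P_y$ with respect to $P'_y$ on $[0,s]$ is
$$
Z_\phi=\prod_{\rm jumps}\phi(t,X_{t-},X_t-X_{t-})\,\exp\Big\{-\int_0^s\!\!\int(\phi-1)\kappa'a\,dz\,dt\Big\}.
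$$
Therefore
$$
Z_\phi^q=Z_{\phi^q}\exp\Big\{\int_0^s\!\!\int\big(\phi^q-1-q(\phi-1)\big)\kappa'a\,dz\,dt\Big\},\qquad E_y'Z_{\phi^q}=1.
$$
Since $\phi$ ranges in a compact subset of $(0,\infty)$, the last integrand is at most $C|\kappa-\kappa'|a$. Thus $E'_y[Z_\phi^q;\mathcal E]\le e^{Cr}$, and H\"older's inequality gives the claim.
\end{proof}

\section{Environment with stationary microstructure}\label{s_stat}

We now freeze both slow variables at a point $x$, which is omitted from the notation until Section \ref{ss_ham}. Thus $X$ is the process with $\kappa(t,y,z)=\Lambda(x,x,y,y+z,\omega)$.

\subsection{A Harnack type inequality}

\begin{lemma}\label{l_dense}
Let $\mathbf P(E)>0$. Almost surely, for all $R,\delta>0$ and all sufficiently large $s$, every ball $B(y,\delta s)$ with $|y|\le Rs$ contains a cube $j+Q$ with $j\in\Z^d$ and $\tau_j\omega\in E$.
\end{lemma}

\begin{proof}
By the multiparameter ergodic theorem \cite[Ch.~6]{Kr} and inclusion--exclusion, almost surely
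$$
s^{-d}\#\{j\in s\Pi\cap\Z^d:\tau_j\omega\in E\}\to|\Pi|\,\mathbf P(E)
$$
for every box $\Pi$ with rational vertices. Given $R$ and $\delta$, there are finitely many such boxes with the property that each ball $B(y,\delta/2)$, $|y|\le R$, contains one of them.
\end{proof}

We shall apply this lemma only to a countable family of events, so the exceptional set of $\omega$ will not depend on any of the parameters below.

\begin{proposition}\label{p_harnack}
There is a constant $C_1=C_1(a,\Lambda^\pm)$ such that the following holds almost surely. Let $R,K>0$ and $\eta\in(0,1)$, let $s$ be sufficiently large, and put $t=\eta s$. Then
\begin{equation}\label{harnack}
P_y(X_s\in S)\le e^{C_1t}P_{y'}\big(X_{s+3t}\in S^+\big)+e^{-Ks}
\end{equation}
whenever $|y|\le Rs$ and $|y'-y+2tb|<\rho t/4$. Here $S$ is any Borel set and $S^+=S+B(0,1)$.
\end{proposition}

\begin{proof}
We split the trajectory from $y$ at its first jump with a bounded density. We then imitate the initial piece from $y'$, doing all the waiting first and all the jumps afterwards.

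\emph{Step 1. Splitting the kernel.} Choose $\theta>0$ with $(\Lambda^+/(\eta\Lambda^-))^\theta\le e^\eta$, and put $\beta=(K+2)/\theta$. Call a jump $z$ \emph{regular} if $|z|\le M$ and $a(z)\le M$. Write $a=a_1+a_2$, where $a_1$ is the restriction of $a$ to regular jumps. Take $M$ so large that $\Lambda^+e^\beta\|a_2\|_{L^1}\le1$. Define the measures
$$
\mu=\sum_{n\le\theta s}\frac{(\Lambda^+s)^n}{n!}a_2^{*n},\qquad
\mu'=\sum_{n>\theta s}\frac{(\Lambda^+s)^n}{n!}a_2^{*n}.
$$
Inserting the factor $e^{\beta(n-\theta s)}\ge1$, we see that the total mass of $\mu'$ is at most $e^{-(K+1)s}$. By \eqref{twosided} and the choice of $\theta$, for every $w\in\R^d$,
\begin{equation}\label{mu}
P_w(X_t-w\in\cdot\,)\ge e^{-\Lambda^+t}\Big(\frac{\eta\Lambda^-}{\Lambda^+}\Big)^{\theta s}\mu\ge e^{-(\Lambda^++1)t}\mu .
\end{equation}

\emph{Step 2. The process started at $y$.} By \eqref{norm} the total jump rate is at least $g$ everywhere. Hence for $u\le s$ the law of $X_u-y$, restricted to the event that no regular jump has occurred by time $u$, is at most $e^{-gu}(\mu+\mu')$. Decomposing at the first regular jump, we obtain
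\begin{equation}\label{first}
P_y(X_s\in S)\le e^{-gs}\mu(S-y)+\Lambda^+\!\int_0^se^{-gu}\Psi(u)\,du+(1+\Lambda^+s)e^{-(K+1)s},
\end{equation}
where
$$
\Psi(u)=\int(\mu*a_1)(z)\,P_{y+z}(X_{s-u}\in S)\,dz .
$$

\emph{Step 3. The process started at a slow point.} Let
$$
W=\{w\in B(y-tb,\rho t/2):G(w)\le g+\eta\}.
$$
Fix a rational $\eta'\in(0,\eta]$. By the definition of $g$ there is a rational $c>0$ such that the event $|\{w\in Q:G(w)\le g+\eta'\}|\ge c$ has positive probability. By Lemma \ref{l_dense}, $|W|\ge c$ for large $s$, uniformly in $|y|\le Rs$.

Let $w\in W$ and $u\in[0,s]$. The process started at $w$ makes no jump up to time $u$ with probability at least $e^{-gu-t}$. After a further time $t$, by Lemma \ref{l_spread}, it has density at least $e^{-C_0t}$ on $B(y,\rho t/2)\subset B(w+tb,\rho t)$. On the next interval of length $t$ we use \eqref{mu}. With $C_2=C_0+\Lambda^++2$ this gives
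\begin{equation}\label{imit}
P_w(X_{u+2t}-y\in dz)\ge e^{-gu-C_2t}\big(\mu*\mathbf 1_{B(0,\rho t/2)}\big)(z)\,dz .
\end{equation}
For large $s$ we have $a_1\le M\mathbf 1_{B(0,\rho t/2)}$. So \eqref{imit} and the Markov property at time $u+2t$ imply
$$
e^{-gu}\Psi(u)\le Me^{C_2t}P_w(X_{s+2t}\in S).
$$
Taking $u=s$ in \eqref{imit}, we also get
$$
e^{-gs}\mu(S-y)\,|B(0,1)|\le e^{C_2t}P_w(X_{s+2t}\in S^+).
$$
Substituting both bounds in \eqref{first}, we find that for large $s$ and all $w\in W$,
$$
P_y(X_s\in S)\le\big(|B(0,1)|^{-1}+\Lambda^+Ms\big)e^{C_2t}P_w(X_{s+2t}\in S^+)+e^{-Ks}.
$$
Finally, $W\subset B(y'+tb,\rho t)$, so $P_{y'}(X_t\in W)\ge ce^{-C_0t}$ by Lemma \ref{l_spread}. The Markov property at time $t$ yields \eqref{harnack} with $C_1=C_0+C_2+1$.
\end{proof}

\subsection{The Lagrangian and the local large deviation bounds}

For $n\ge1$ and $k\in\Z^d$ put
$$
f_{n,k}(\omega)=-\log\inf_{y\in Q}P_y(X_n\in k+Q)\in[0,\infty].
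$$
This function is measurable by the projection theorem, since $\mathcal F$ is complete. By \eqref{stat} and the Markov property,
$$
f_{n+n',k+k'}\le f_{n,k}+f_{n',k'}\circ\tau_k .
$$
Lemma \ref{l_change} gives $f_{n,k}(\omega')\le2f_{n,k}(\omega)+c_2\Lambda^+n$ for all $\omega,\omega'$. Thus $f_{n,k}$ is either identically infinite or bounded. In the latter case we call the pair $(n,k)$ \emph{admissible}.

For an admissible pair, Kingman's subadditive ergodic theorem \cite[\S1.5]{Kr} shows that $f_{mn,mk}/(mn)$ converges as $m\to\infty$, almost surely and in $L^1$, to a $\tau_k$-invariant function $\phi_{n,k}$. We shall not need to know that it is constant. Set $\ell(n,k)=\essinf\phi_{n,k}$ and
$$
L(v)=\lim_{\delta\to0}\inf\big\{\ell(n,k):(n,k)\text{ admissible},\ |k/n-v|<\delta\big\},
$$
with $\inf\emptyset=\infty$. The function $L:\R^d\to[0,\infty]$ is deterministic and lower semicontinuous.

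\begin{theorem}\label{t_frozen}
The function $L$ is convex and $L(b)\le C_0$. Almost surely the following statements hold for all $v\in\R^d$.

{\rm(L)} For all $\delta,R>0$,
$$
\liminf_{s\to\infty}\frac1s\log\inf_{|y|\le Rs}P_y\Big(\sup_{u\le s}|X_u-y-uv|<\delta s\Big)\ge-L(v).
$$

{\rm(U)} For every real $\alpha<L(v)$ there is $\delta>0$ such that, for every $R$ and all sufficiently large $s$,
$$
\sup_{|y|\le Rs}P_y\big(|X_s-y-sv|\le\delta s\big)\le e^{-\alpha s}.
$$
\end{theorem}

\begin{proof}
\emph{Proof of} (L). Let $\alpha>L(v)$ be rational, and let $\eta\in(0,1)$ satisfy $(C_0+|b|+\rho+|v|+1)\eta<\delta$. Choose an admissible pair with $|k/n-v|<\eta$ and $\ell(n,k)<\alpha$. The set $Z=\{\phi_{n,k}<\alpha\}$ is $\tau_k$-invariant and has positive probability. By the convergence in $L^1$, some multiple $(n',k')=(mn,mk)$ satisfies
$$
\int_Z(f_{n',k'}+\log2)\,d\mathbf P<\alpha n'\,\mathbf P(Z).
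$$
By Birkhoff's theorem for $\tau_{k'}$, there is $J_0$ for which the event
$$
E=\Big\{\sum_{i=0}^{J-1}\big(f_{n',k'}\circ\tau_{ik'}+\log2\big)\le\alpha n'J\ \text{ for all }J\ge J_0\Big\}
$$
has positive probability. Since $f_{n',k'}$ is bounded and $V(0,n')$ is uniformly tight, there is a deterministic $r$ such that for all $j\in\Z^d$ and $w\in j+Q$,
\begin{equation}\label{block}
P_w\Big(X_{n'}\in j+k'+Q,\ \sup_{u\le n'}|X_u-w|\le r\Big)\ge\tfrac12\exp\{-f_{n',k'}(\tau_j\omega)\}.
\end{equation}

Let $t=\eta s$ and $|y|\le Rs$. By Lemma \ref{l_dense}, for large $s$ there is a cube $j+Q\subset B(y+tb,\rho t)$ with $\tau_j\omega\in E$. We require the process to be in this cube at time $t$, in the manner of Lemma \ref{l_spread}, and then to make $\lceil s/n'\rceil$ consecutive steps as in \eqref{block}. This has probability at least $e^{-C_0t-\alpha(s+n')}$.

On this event $|X_u-y-uv|\le(C_0+|v|)t$ for $u\le t$. For $t\le u\le s$ we have $X_u=j+(u-t)k/n+O(1)$, and so
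$$
|X_u-y-uv|\le(|b|+\rho+|v|)t+\eta s+O(1).
$$
Both bounds are less than $\delta s$ for large $s$. Letting $\eta\to0$ and $\alpha\downarrow L(v)$ proves (L).

\emph{Proof of} (U). We may assume that $\alpha>0$. Take a rational $\alpha'\in(\alpha,L(v))$, and $\delta_0>0$ such that $\ell(n,k)>\alpha'$ for all admissible pairs with $|k/n-v|<\delta_0$. Choose $\eta\in(0,1)$ so small that
$$
(C_1+2C_0+1)\eta<\alpha'-\alpha,\qquad |v_\eta-v|<\delta_0/2,\quad\text{where }v_\eta=\frac{v+3\eta b}{1+4\eta}.
$$
Put $\delta=\rho\eta/8$ and choose $(n,k)$ with $|k/n-v_\eta|<\min(\delta_0/2,\delta/5)$. If some multiple of $(n,k)$ is admissible, replace $(n,k)$ by that multiple.

For large $s$ let $t=\eta s$, $m=\lceil(s+4t)/n\rceil$ and $t'=mn-s-3t\in[t,t+n)$. Then
$$
|mk-sv-3tb|\le\delta s+O(1).
$$
Let $|y|\le Rs$, let $S$ be the closed ball of radius $\delta s$ about $y+sv$, and let $j+Q\subset B(y-2tb,\rho t/4)$. For $w\in S^+$ and $w'\in j+mk+Q$,
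$$
|w'-w-t'b|\le\rho t/4+2\delta s+O(1)=\rho t/2+O(1)<\rho t'.
$$
Hence $P_w(X_{t'}\in j+mk+Q)\ge e^{-C_0t'}$ by Lemma \ref{l_spread}. Combining this with Proposition \ref{p_harnack}, applied with $K=\alpha'$ to all $y'\in j+Q$, we get
\begin{equation}\label{key}
P_y(X_s\in S)\le e^{C_1t+C_0t'}\exp\{-f_{mn,mk}(\tau_j\omega)\}+e^{-\alpha's}.
\end{equation}
If no multiple of $(n,k)$ is admissible, the first term on the right vanishes. Otherwise $\phi_{n,k}>\alpha'$ almost surely. Then for some $m_0$ the event
$$
E=\{f_{in,ik}\ge\alpha'in\ \text{ for all }i\ge m_0\}
$$
has positive probability, and by Lemma \ref{l_dense} we can choose $j$ with $\tau_j\omega\in E$. In both cases \eqref{key} gives, for large $s$,
$$
P_y(X_s\in S)\le(1+e^{C_1t+C_0t'})e^{-\alpha's}\le e^{-\alpha s}.
$$

\emph{Convexity.} Let $\theta\in(0,1)$ and $\bar v=\theta v+(1-\theta)v'$. Apply (L) with velocity $v$ on $[0,\theta s]$ and with velocity $v'$ on $[\theta s,s]$. For every $\delta>0$ this gives
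$$
\liminf_{s\to\infty}\tfrac1s\log P_0(|X_s-s\bar v|\le\delta s)\ge-\theta L(v)-(1-\theta)L(v').
$$
By (U), $L(\bar v)\le\theta L(v)+(1-\theta)L(v')$. In the same way, Lemma \ref{l_spread} and (U) give $L(b)\le C_0$.
\end{proof}

\subsection{Properties of the Hamiltonian}\label{ss_ham}

We restore the parameter $x$, write $L(x,v)$, and define
$$
H(x,\lambda)=\sup_v\{\lambda\cdot v-L(x,v)\}.
$$

\begin{lemma}\label{l_LH}
For all $p>1$,
\begin{equation}\label{LL}
L(x',v)\le pL(x,v)+c_p\nu(2|x-x'|),
\end{equation}
and $L$ is jointly lower semicontinuous. Moreover,
$$
\ri\Theta\subset\{\lambda:H(x,\lambda)<\infty\}\subset\overline\Theta,
$$
and $H$ is bounded on $\R^d\times\mathcal K$ for each compact set $\mathcal K\subset\ri\Theta$.
\end{lemma}

\begin{proof}
By Theorem \ref{t_frozen}, $-L(v)$ is the limit as $\delta\to0$ of both the upper and the lower limit of $\frac1s\log P_0(|X_s-sv|<\delta s)$. So, by Lemma \ref{l_change}, if two frozen coefficients differ by at most $r$, their Lagrangians satisfy $L'\le pL+c_pr$. This proves \eqref{LL}. If $(x_n,v_n)\to(x,v)$, then
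$$
L(x,v)\le\liminf L(x,v_n)\le p\liminf L(x_n,v_n)
$$
for all $p>1$, which is the joint lower semicontinuity.

For $\Lambda\equiv1$ the process has independent increments. The weak form of Cram\'er's theorem, which needs no moment assumption \cite[Corollary 6.1.6]{DZ}, shows that its Lagrangian is the Legendre transform of $\hat a-1$. Comparing $L(x,\cdot)$ with it in both directions and taking Legendre transforms, we obtain
$$
p\big(\hat a(\lambda/p)-1\big)-c_p\Lambda^+\le H(x,\lambda)\le p^{-1}\big(\hat a(p\lambda)-1+c_p\Lambda^+\big).
$$
If $H(x,\lambda)<\infty$, then $\lambda/p\in\Theta$ for all $p>1$, so $\lambda\in\overline\Theta$. Since $0\in\Theta$, we have $p\mathcal K\subset\ri\Theta$ for $p$ close to $1$, and $\hat a$ is bounded on this compact set.
\end{proof}

In particular, if $\mathcal M(\theta')<\infty$ and $0<\theta<\theta'$, then
\begin{equation}\label{coerc}
L(x,v)\ge\theta|v|-C(\theta)\qquad\text{for all }x,v.
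\end{equation}

We next show that $H$ is a generalized principal eigenvalue of the operator
$$
A_{x,\lambda}u=K_\lambda u-G u,\qquad
K_\lambda u(y)=\int a(z)e^{\lambda\cdot z}\Lambda(x,x,y,y+z,\omega)u(y+z)\,dz .
$$
The resolvent argument for (ii) below is known for lattice walks, cf.\ \cite{RSY2}.

\begin{proposition}\label{p_spec}
Let $\lambda$ be an interior point of $\Theta$, and let $x\in\R^d$.

{\rm(i)} Almost surely, for every $R$, $\frac1s\log E_ye^{\lambda\cdot(X_s-y)}\to H(x,\lambda)$ uniformly in $|y|\le Rs$.

{\rm(ii)} $H(x,\lambda)$ is the infimum of those $\mu\in\R$ for which there is a measurable function $u$ with $u(y+k,\omega)=u(y,\tau_k\omega)$ such that, almost surely, $1\le u<\infty$ and $A_{x,\lambda}u\le\mu u$ on $\R^d$.

{\rm(iii)} If the medium is periodic, $H(x,\lambda)$ is the largest real part $\mathtt s(A_{x,\lambda})$ of the spectrum of $A_{x,\lambda}$ in $L^2(\mathbb T^d)$. Thus $H$ is the Hamiltonian of \cite{PPZ}.
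\end{proposition}

\begin{proof}
Write $H=H(x,\lambda)$, $A=A_{x,\lambda}$, $Y=X_s-y$ and $w_s(y)=E_ye^{\lambda\cdot Y}$.

(i) The lower bound follows from (L). For some $\theta>0$ we have $\int e^{\lambda\cdot z+\theta|z|}a\,dz<\infty$. By \eqref{twosided}, $E_y[e^{\lambda\cdot Y};|Y|>R's]\le e^{(C-\theta R')s}$, which is negligible for large $R'$. Given $\eta>0$, apply (U) at each $v$ with $\alpha=\lambda\cdot v-H-\eta$ and with $\delta\le\eta$. Finitely many of the resulting balls cover $\{|v|\le R'\}$, and each contributes at most $e^{s(H+\eta+|\lambda|\eta)}$ to $w_s(y)$.

(ii) Decomposition at the first jump gives
\begin{equation}\label{duh}
w_s=e^{-Gs}+\int_0^se^{-G(s-t)}K_\lambda w_t\,dt .
\end{equation}
Let $\mu>H$. By (i) and \eqref{twosided}, the stationary function $u=\int_0^\infty e^{-\mu s}w_s\,ds$ is almost surely finite everywhere. Since $w_s\ge e^{-Gs}$, we have $\mu+G>0$ and $u\ge(\mu+\Lambda^+)^{-1}$. Integrating \eqref{duh} gives $Au=\mu u-1$, so a multiple of $u$ has the required properties.

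Conversely, let $1\le u<\infty$ and $K_\lambda u\le(\mu+G)u$. Induction on $n$ in \eqref{duh} shows that the trajectories with at most $n$ jumps contribute at most $e^{\mu s}u$ to $w_s$. Hence $w_s\le e^{\mu s}u$, and $H\le\mu$ by (i).

(iii) Here $w_s=e^{sA}1$ is periodic, and $\frac1s\log w_s\to H$ uniformly on $\mathbb T^d$. As $A$ is bounded,
$$
\mathtt s(A)=\lim_{s\to\infty}\tfrac1s\log\|e^{sA}\|\ge H .
$$
Also $H\ge-g$, because $w_s\ge e^{-Gs}$.

The operator $K_\lambda$ is compact. Indeed, approximating $a(z)e^{\lambda\cdot z}$ in $L^1$ by bounded compactly supported functions approximates $K_\lambda$ in norm by Hilbert--Schmidt operators. Let $\mu$ be a point of the spectrum with $\operatorname{Re}\mu>-g$. Then $A-\mu$ is Fredholm of index zero, so $A^*\psi=\bar\mu\psi$ for some $\psi\ne0$. The semigroup preserves positivity, whence $e^{s\operatorname{Re}\mu}|\psi|\le e^{sA^*}|\psi|$. Integration over the torus gives
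$$
e^{s\operatorname{Re}\mu}\int|\psi|\le\int|\psi|\,w_s .
$$
Therefore $\operatorname{Re}\mu\le H$, and $\mathtt s(A)\le\max(-g,H)=H$.
\end{proof}

\section{The general case of locally stationary environment}\label{s_gen}

From now on $\omega$ belongs to the set of full measure on which Theorem \ref{t_frozen} holds for all $x\in\mathbb Q^d$. We work in the space $\mathcal X=L^1([0,T],dt+\delta_T;\R^d)$, whose norm also records the terminal value:
$$
\|\gamma\|=\int_0^T|\gamma(t)|\,dt+|\gamma(T)| .
$$
Put $\chi(r)=T\nu(2r/T)$. By \eqref{LL} and the concavity of $\nu$, for all measurable $\gamma_1,\gamma_2,w$,
\begin{equation}\label{intLL}
\int_0^TL(\gamma_1,w)\,dt\le p\int_0^TL(\gamma_2,w)\,dt+c_p\chi\Big(\int_0^T|\gamma_1-\gamma_2|\,dt\Big).
\end{equation}

\subsection{The rate function}

Let $I_0(\gamma)=\int_0^TL(\gamma,\dot\gamma)\,dt$ if $\gamma$ is absolutely continuous and $\gamma(0)=x^0$, and $I_0(\gamma)=\infty$ otherwise. Define
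$$
I(\gamma)=\lim_{\delta\to0}\inf\{I_0(\gamma'):\|\gamma'-\gamma\|<\delta\}.
$$

We say that $\gamma\in\mathcal X$ has \emph{bounded variation} if there is a finite vector measure $\mathsf m$ on $[0,T]$ such that $\gamma(t)=x^0+\mathsf m([0,t])$ for almost all $t$ and for $t=T$. This measure is unique, and it may have atoms at $0$ and $T$. Its Lebesgue decomposition is written $\mathsf m=\dot\gamma\,dt+\mathsf m^{\rm s}$. By Helly's theorem the sets $\mathcal B(R)=\{\gamma:|\mathsf m|([0,T])\le R\}$ are compact in $\mathcal X$.

The next statement is an instance of the duality for convex functionals of measures developed in \cite{Ro2}.

\begin{proposition}\label{p_rate}
For every $\gamma\in\mathcal X$,
\begin{equation}\label{dual}
I(\gamma)=\sup_\lambda\Big\{\lambda(T)\cdot\gamma(T)-\lambda(0)\cdot x^0-\int_0^T\big(\dot\lambda\cdot\gamma+H(\gamma,\lambda)\big)\,dt\Big\},
\end{equation}
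where $\lambda$ runs over the Lipschitz functions $[0,T]\to\R^d$. If $\gamma$ has bounded variation, then
\begin{equation}\label{bv}
I(\gamma)=\int_0^TL(\gamma,\dot\gamma)\,dt+\int_{[0,T]}h\Big(\frac{d\mathsf m^{\rm s}}{d|\mathsf m^{\rm s}|}\Big)\,d|\mathsf m^{\rm s}| .
\end{equation}
\end{proposition}

\begin{proof}
Fix $\gamma$. Let $J(\gamma')=\int_0^TL(\gamma,\dot\gamma')\,dt$ for absolutely continuous $\gamma'$ with $\gamma'(0)=x^0$, and $J=\infty$ elsewhere. This functional is convex and nonnegative, and it is finite at $x^0+tb$. By \eqref{intLL}, the lower semicontinuous envelopes of $J$ and $I_0$ agree at the point $\gamma$. So $I(\gamma)=J^{**}(\gamma)$ by the Fenchel--Moreau theorem.

Every continuous linear functional on $\mathcal X$ has the form $\lambda(T)\cdot\gamma'(T)-\int\dot\lambda\cdot\gamma'\,dt$ with a Lipschitz $\lambda$. On the domain of $J$ it equals $\lambda(0)\cdot x^0+\int\lambda\cdot\dot\gamma'\,dt$. Since $L$ is jointly lower semicontinuous, the supremum over $\dot\gamma'\in L^1$ can be taken under the integral sign \cite[Theorem 14.60]{RW}. The value of $J^*$ at this functional is therefore $\lambda(0)\cdot x^0+\int H(\gamma,\lambda)\,dt$, which proves \eqref{dual}.

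If $\gamma$ has bounded variation, the expression in braces equals
$$
F(\lambda)=\int_{[0,T]}\lambda\cdot d\mathsf m-\int_0^TH(\gamma,\lambda)\,dt .
$$
If $F(\lambda)>-\infty$, then $\lambda(t)\in\overline\Theta$ for almost all $t$ by Lemma \ref{l_LH}, and so for all $t$. This gives the inequality $\le$ in \eqref{bv}.

For the converse, let $\{\lambda_i\}$ be dense in $\ri\Theta$, and let $\mathcal K_n$ be the convex hull of $\lambda_1,\dots,\lambda_n$. As $\mathsf m^{\rm s}$ is singular, there is a Borel function $\lambda$ with values in $\mathcal K_n$ such that
$$
F(\lambda)=\int_0^T\max_{i\le n}\big(\lambda_i\cdot\dot\gamma-H(\gamma,\lambda_i)\big)dt+\int\max_{i\le n}\Big(\lambda_i\cdot\frac{d\mathsf m^{\rm s}}{d|\mathsf m^{\rm s}|}\Big)d|\mathsf m^{\rm s}| .
$$
Approximate $\lambda$ by Lipschitz functions almost everywhere with respect to $dt+|\mathsf m|$, and project them onto $\mathcal K_n$. On $\R^d\times\mathcal K_n$ the function $H$ is bounded, and it is continuous in $\lambda$. Dominated convergence gives $I(\gamma)\ge F(\lambda)$.

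In a Legendre transform it suffices to take the supremum over the relative interior of the domain \cite[Corollary 12.2.2]{Ro}. Hence the two maxima increase to $L$ and $h$ as $n\to\infty$, and monotone convergence finishes the proof.
\end{proof}

\subsection{Local bounds in the path space}

Let $\bar\gamma$ be a step function with values in $\mathbb Q^d$. Denote by $\bar\Pp$ the law of the process obtained by replacing both slow arguments of $\Lambda$ in \eqref{gen} with $\bar\gamma(t)$. On each interval where $\bar\gamma$ is constant, this is a rescaled process of Section \ref{s_stat}.

For a jump from $x$ to $x+\eps z$ at time $t$, the two coefficients differ by at most $\nu(2|x-\bar\gamma(t)|)+\nu(\eps|z|)$. So if $\int_0^T|\xi^\eps-\bar\gamma|\,dt\le r$ on an event $\mathcal E$, Lemma \ref{l_change} gives
\begin{equation}\label{freeze}
\Pp(\mathcal E)^p\le e^{(c_p\chi(r)+o(1))/\eps}\,\bar\Pp(\mathcal E),\qquad
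\bar\Pp(\mathcal E)^p\le e^{(c_p\chi(r)+o(1))/\eps}\,\Pp(\mathcal E).
\end{equation}
Here $o(1)=c_pT\int\nu(\eps|z|)a(z)\,dz$ does not depend on $\bar\gamma$ or $\mathcal E$.

\begin{proposition}\label{p_lower}
If $I_0(\gamma)<\infty$, then for every $\delta>0$,
$$
\liminf_{\eps\to0}\eps\log\Pp\Big(\sup_{t\le T}|\xi^\eps(t)-\gamma(t)|<2\delta\Big)\ge-I_0(\gamma).
$$
\end{proposition}

\begin{proof}
Take a partition of $[0,T]$ into $N$ intervals of length $\Delta$. Let $\gamma_*$ be the corresponding polygonal interpolation of $\gamma$, with slopes $v_j$. Let $\bar\gamma$ take a value $q_j\in\mathbb Q^d$ on the $j$th interval. We choose $N$ and $q_j$ so that both functions are uniformly within $\delta$ of $\gamma$.

Put $\mathcal E=\{\sup|\xi^\eps-\gamma_*|<\delta\}$. Apply (L) on each interval, with $s=\Delta/\eps$ and a tube of macroscopic width $\delta/(2N)$. The Markov property, Jensen's inequality and \eqref{intLL} give
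\begin{align*}
\liminf_{\eps\to0}\eps\log\bar\Pp(\mathcal E)&\ge-\sum_j\Delta\,L(q_j,v_j)\\
&\ge-\int_0^TL(\bar\gamma,\dot\gamma)\,dt\ge-pI_0(\gamma)-c_p\chi(\delta T).
\end{align*}
On $\mathcal E$ we have $|\xi^\eps-\bar\gamma|<3\delta$. By \eqref{freeze}, the lower limit in the statement is at least $-p^2I_0(\gamma)-(p+1)c_p\chi(3\delta T)$. That lower limit is monotone in $\delta$, so in the last expression we may let $\delta\to0$ and then $p\to1$.
\end{proof}

\begin{proposition}\label{p_upper}
Let $\gamma\in\mathcal X$ and $0<\alpha<I(\gamma)$. There is $\delta>0$ such that
$$
\limsup_{\eps\to0}\eps\log\Pp(\|\xi^\eps-\gamma\|<\delta)\le-\alpha .
$$
\end{proposition}

\begin{proof}
Choose $p>1$ and $\alpha'$ with $p^2\alpha<\alpha'<I(\gamma)$. Then choose $r>0$ so that $I_0>\alpha'$ on the ball of radius $r$ about $\gamma$, and
\begin{equation}\label{r}
(p+1)c_p\chi(2r)<\alpha'-p^2\alpha .
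\end{equation}

\emph{Step 1. A polygonal approximation.} We claim that there is a partition $0=t_0<\dots<t_N=T$ whose interior nodes are Lebesgue points of $\gamma$ and for which, with $y_0=x^0$ and $y_j=\gamma(t_j)$ for $j\ge1$,
\begin{equation}\label{part}
\sum_{j=0}^{N-1}\int_{t_j}^{t_{j+1}}\big(|\gamma-y_j|+|\gamma-y_{j+1}|\big)dt<r .
\end{equation}
Indeed, take $\Delta=T/(N-1)$ and $t_j=u+(j-1)\Delta$ for $0<j<N$. For almost every $u\in(0,\Delta)$ these are Lebesgue points. The average over $u$ of the sum in \eqref{part} is at most
$$
\frac1\Delta\iint_{|t-t'|\le\Delta}|\gamma(t)-\gamma(t')|\,dt\,dt'+\int_0^\Delta|\gamma-x^0|\,dt+\int_{T-\Delta}^T|\gamma-\gamma(T)|\,dt,
$$
which tends to zero with $\Delta$.

Let $\gamma_*$ be the polygon through the points $(t_j,y_j)$, with slopes $v_j$. By \eqref{part}, $\|\gamma_*-\gamma\|<r$. For $q_j\in\mathbb Q^d$ close to $y_j$, the step function equal to $q_j$ on $[t_j,t_{j+1})$ is also at distance less than $r$ from $\gamma$ in $L^1(dt)$. By \eqref{intLL},
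$$
\alpha'<I_0(\gamma_*)\le p\sum_j(t_{j+1}-t_j)L(q_j,v_j)+c_p\chi(2r).
$$
Hence there are real numbers $\alpha_j<L(q_j,v_j)$ with
$$
p\sum_j(t_{j+1}-t_j)\alpha_j>\alpha'-c_p\chi(2r).
$$
Let $\delta_j$ be given by (U) for $q_j$, $v_j$ and $\alpha_j$.

\emph{Step 2. Sampling.} Closeness in $L^1$ says nothing about the values at the times $t_j$, so we let these times vary. Consider partitions $\mathbf u=(u_j)$ with $u_0=0$, $u_N=T$ and $|u_j-t_j|\le\sigma$. Choose first $\beta>0$ and then $\sigma>0$ so small that $4\sigma<\min_j(t_{j+1}-t_j)$ and the following hold for all such $\mathbf u$:
\begin{enumerate}
\item[(a)] $2\beta+2\sigma|v_j|\le\delta_j(u_{j+1}-u_j)$ for all $j$;
\item[(b)] $p\sum_j(u_{j+1}-u_j)\alpha_j>\alpha'-c_p\chi(2r)$;
\item[(c)] the step function $\bar\gamma_{\mathbf u}$ equal to $q_j$ on $[u_j,u_{j+1})$ satisfies $\int_0^T|\bar\gamma_{\mathbf u}-\gamma|\,dt<r$;
\item[(d)] $\int_{t_j-\sigma}^{t_j+\sigma}|\gamma-y_j|\,dt\le\beta\sigma/2$ for $0<j<N$.
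\end{enumerate}
Put $\delta=\min(r,\beta,\beta\sigma/2)$ and
$$
\mathcal U=\{\|\xi^\eps-\gamma\|<\delta\},\qquad
\mathcal E_{\mathbf u}=\{|\xi^\eps(u_j)-y_j|\le\beta,\ j=0,\dots,N\}.
$$
By (d), on $\mathcal U$ the inequality $|\xi^\eps(t)-y_j|\le\beta$ holds on at least half of $[t_j-\sigma,t_j+\sigma]$ for $0<j<N$. On $\mathcal U$ the conditions for $j=0$ and $j=N$ also hold when $\eps$ is small. By Fubini's theorem,
$$
\Pp(\mathcal U)\le2^{N-1}\sup_{\mathbf u}\Pp(\mathcal U\cap\mathcal E_{\mathbf u}).
$$

Let $\bar\Pp_{\mathbf u}$ correspond to $\bar\gamma_{\mathbf u}$. By (a), (U) and the Markov property, for small $\eps$ and uniformly in $\mathbf u$,
$$
\bar\Pp_{\mathbf u}(\mathcal E_{\mathbf u})\le\exp\Big\{-\frac1\eps\sum_j(u_{j+1}-u_j)\alpha_j\Big\}.
$$
By (c) we may apply \eqref{freeze} to $\mathcal U\cap\mathcal E_{\mathbf u}$ with $2r$ in place of $r$. Together with (b) and \eqref{r}, this gives
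$$
p^2\limsup_{\eps\to0}\eps\log\Pp(\mathcal U)\le(p+1)c_p\chi(2r)-\alpha'<-p^2\alpha.\qedhere
$$
\end{proof}

\subsection{Large deviation principle in the path space}

We can now state and prove the main result.

\begin{theorem}\label{t_main}
Assume \eqref{a}--\eqref{norm}. For almost every $\omega$, for all $T>0$ and all starting points $x^\eps\to x^0$, the following statements hold.

{\rm(i)} The family $\xi^\eps$ satisfies the weak LDP in $\mathcal X$ with the deterministic rate function $I$ given by \eqref{dual}.

{\rm(ii)} If $\mathcal M(\theta)<\infty$ for some $\theta>0$, it satisfies the LDP in $\mathcal X$. The rate function $I$ is good, is given by \eqref{bv} on paths of bounded variation, and is infinite elsewhere.

{\rm(iii)} If $\mathcal M(\theta)<\infty$ for all $\theta>0$, it satisfies the LDP in $\mathbf D([0,T];\R^d)$ with the Skorokhod topology and the good rate function $I_0$. The bounds hold even for all measurable sets that are open, respectively closed, in the uniform topology.

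{\rm(iv)} If the moment condition in {\rm(ii)} fails, the LDP in $\mathcal X$ does not hold with any good rate function. If the moment condition in {\rm(iii)} fails, the same is true in $\mathbf D([0,T];\R^d)$.
\end{theorem}

\begin{proof}
(i) Let $O$ be open and $\gamma\in O$ with $I(\gamma)<\infty$. By the definition of $I$, the set $O$ contains paths $\gamma'$ with $I_0(\gamma')\le I(\gamma)+\eta$ for any $\eta>0$. It also contains a uniform neighbourhood of each of them, so Proposition \ref{p_lower} gives the lower bound. The upper bound for compact sets follows from Proposition \ref{p_upper} by taking a finite cover.

(ii) By \eqref{var}, for small $\eps$,
$$
\Pp\big(\xi^\eps\notin\mathcal B(R+1)\big)\le\exp\{-(\theta R-\Lambda^+T\mathcal M(\theta))/\eps\}.
$$
So the family is exponentially tight. The weak LDP is then a full one, and $I$ is good \cite[Lemma 1.2.18]{DZ}. If $I(\gamma)<\infty$, then by \eqref{coerc} $\gamma$ is a limit of paths from one set $\mathcal B(R)$. It therefore has bounded variation, and Proposition \ref{p_rate} applies.

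(iii) Now $\Theta=\R^d$, so $h=\infty$ away from the origin and $I=I_0$ by (ii). The lower bound is Proposition \ref{p_lower}. The set $\Phi(\alpha)=\{I_0\le\alpha\}$ is closed in $\mathcal X$. It is equicontinuous, because \eqref{coerc} holds for every $\theta$. Hence it is compact in the uniform topology, and so also in the Skorokhod topology.

Let $F$ be measurable and uniformly closed, and let $0<\alpha<\inf_FI_0$. The uniform distance between $F$ and $\Phi(\alpha)$ is at least some $\delta>0$. Put
$$
\operatorname{osc}(\gamma,\Delta)=\sup_{|t-t'|\le\Delta}|\gamma(t)-\gamma(t')| .
$$
Applying \eqref{var} on the intervals $(j\Delta,(j+2)\Delta]$, we get
$$
\Pp\big(\operatorname{osc}(\xi^\eps,\Delta)>\delta/4\big)\le\Big(\frac T\Delta+1\Big)\exp\Big\{-\frac{\theta\delta/4-2\Lambda^+\Delta\mathcal M(\theta)}\eps\Big\}.
$$
Choose $\theta$ and then $\Delta\le T/2$ so that the numerator in the exponent exceeds $\alpha$ and $\operatorname{osc}(\cdot,\Delta)\le\delta/4$ on $\Phi(\alpha)$.

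If $\xi^\eps\in F$ and $\operatorname{osc}(\xi^\eps,\Delta)\le\delta/4$, then $\|\xi^\eps-\gamma\|\ge\delta\Delta/2$ for all $\gamma\in\Phi(\alpha)$. The paths with this last property form a closed subset of $\mathcal X$ on which $I>\alpha$. By (ii), $\limsup\eps\log\Pp(\xi^\eps\in F)\le-\alpha$. Sets that are open or closed in the Skorokhod topology are also open or closed in the uniform one, so (iii) is proved.

(iv) If $\mathcal M(\theta)=\infty$, there are $r_n\to\infty$ with $\int_{|z|>r_n}a\,dz\ge e^{-2\theta r_n}$. Fix $R>0$ and take $\eps=R/r_n$. Consider the event that $\xi^\eps$ makes exactly one jump in $[0,T]$, that this jump occurs before time $\eps$, and that it is longer than $R$. Its probability is at least
\begin{equation}\label{onejump}
\Lambda^-\exp\{-(\Lambda^+T+2\theta R)/\eps\}.
\end{equation}

Suppose that $\mathcal M(\theta)=\infty$ for all $\theta>0$ and that the LDP holds in $\mathcal X$ with a good rate function $\tilde I$. Take $\theta=1/R$ in \eqref{onejump}. The upper bound shows that the compact set $\{\tilde I\le\Lambda^+T+2\}$ meets the closed set $\{|\gamma(T)-x^0|\ge R-1\}$ for every $R$. This is impossible.

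Suppose that $\mathcal M(\theta)=\infty$ for some $\theta$ and that the LDP holds in $\mathbf D([0,T];\R^d)$ with a good rate function $\tilde I$. Let $F_\Delta$ be the closure of $\{\sup_{t\le\Delta}|\gamma(t)-\gamma(0)|\ge1\}$. By \eqref{onejump} with $R=1$, each $F_\Delta$ meets the compact set $\{\tilde I\le\Lambda^+T+2\theta\}$. These sets are nested, so they have a common point $\gamma$. By the definition of Skorokhod convergence, $\sup_{t\le2\Delta}|\gamma(t)-\gamma(0)|\ge1$ for all small $\Delta$. This contradicts the right continuity of $\gamma$ at $0$.
\end{proof}

\begin{remark}
Part (iii), together with Proposition \ref{p_spec}(iii), contains the locally periodic theorem of \cite{PPZ}. Two features do not occur under the assumptions made there. If $a$ is supported in $\{z\cdot e\ge0\}$, then $L(x,v)=\infty$ for $v\cdot e<0$. If $d=1$ and $a(z)=\frac12e^{-|z|}$, then $h(v)=|v|$, so the cost of a macroscopic jump equals its length in every medium.
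\end{remark}

\begin{remark}
The existence of a jump density cannot simply be dropped. Let $d=1$, let all jumps equal $1$, and let $\Lambda=\Lambda(y)$ be continuous, periodic and not constant. Then the process started at $x^0\ne0$ is a rescaled Poisson process of rate $\Lambda(x^0/\eps)$. This rate oscillates as $\eps\to0$, and no LDP holds.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AT} Armstrong, S.N., Tran, H.V. Stochastic homogenization of viscous Hamilton--Jacobi equations and applications. {\it Anal. PDE}, {\bf 7} (2014), 1969--2007.

\bibitem{Ba} Baldi, P. Large deviations for diffusion processes with homogenization and applications. {\it Ann. Probab.}, {\bf 19} (1991), 509--524.

\bibitem{BM} Borovkov, A.A., Mogulskii, A.A. Large deviation principles for random walk trajectories. III. {\it Teor. Veroyatn. Primen.}, {\bf 58} (2013), 37--52.

\bibitem{CDRRS} Campos, D., Drewitz, A., Ram\'irez, A.F., Rassoul-Agha, F., Sepp\"al\"ainen, T. Level 1 quenched large deviation principle for random walk in dynamic random environment. arXiv:1105.5726.

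\bibitem{DZ} Dembo, A., Zeitouni, O. {\it Large Deviations Techniques and Applications}, 2nd ed. Springer, 1998.

\bibitem{FS} Freidlin, M.I., Sowers, R.B. A comparison of homogenization and large deviations, with applications to wavefront propagation. {\it Stoch. Proc. Appl.}, {\bf 82} (1999), 23--52.

\bibitem{FW} Freidlin, M.I., Wentzell, A.D. {\it Random Perturbations of Dynamical Systems}. Springer, 1984.

\bibitem{JZ} Jing, W., Zhang, Q. Stochastic homogenization of non-local Hamilton--Jacobi--Bellman equations. arXiv:2608.06814.

\bibitem{KRV} Kosygina, E., Rezakhanlou, F., Varadhan, S.R.S. Stochastic homogenization of Hamilton--Jacobi--Bellman equations. {\it Comm. Pure Appl. Math.}, {\bf 59} (2006), 1489--1521.

\bibitem{Kr} Krengel, U. {\it Ergodic Theorems}. De Gruyter, 1985.

\bibitem{LZ} Liang, X., Zhou, T. Spreading speeds of nonlocal KPP equations in heterogeneous media. arXiv:1807.06295.

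\bibitem{LS} Lynch, J., Sethuraman, J. Large deviations for processes with independent increments. {\it Ann. Probab.}, {\bf 15} (1987), 610--627.

\bibitem{Mo} Mogulskii, A.A. Large deviations for processes with independent increments. {\it Ann. Probab.}, {\bf 21} (1993), 202--215.

\bibitem{PPZ} Piatnitski, A., Pirogov, S., Zhizhina, E. Large deviations for Markov jump processes in periodic and locally periodic environments. {\it Ann. Appl. Probab.}, {\bf 32} (2022), 4611--4641; arXiv:2006.11128.

\bibitem{RSY} Rassoul-Agha, F., Sepp\"al\"ainen, T., Yilmaz, A. Quenched free energy and large deviations for random walks in random potentials. {\it Comm. Pure Appl. Math.}, {\bf 66} (2013), 202--244.

\bibitem{RSY2} Rassoul-Agha, F., Sepp\"al\"ainen, T., Yilmaz, A. Variational formulas and disorder regimes of random walks in random potentials. {\it Bernoulli}, {\bf 23} (2017), 405--431.

\bibitem{Ro} Rockafellar, R.T. {\it Convex Analysis}. Princeton University Press, 1970.

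\bibitem{Ro2} Rockafellar, R.T. Integrals which are convex functionals, II. {\it Pacific J. Math.}, {\bf 39} (1971), 439--469.

\bibitem{RW} Rockafellar, R.T., Wets, R.J.-B. {\it Variational Analysis}. Springer, 1998.

\bibitem{Va} Varadhan, S.R.S. Large deviations for random walks in a random environment. {\it Comm. Pure Appl. Math.}, {\bf 56} (2003), 1222--1245.

\bibitem{We} Wentzell, A.D. {\it Limit Theorems on Large Deviations for Markov Stochastic Processes}. Kluwer, 1990.

\bibitem{Ze} Zerner, M.P.W. Lyapounov exponents and quenched large deviations for multidimensional random walk in random environment. {\it Ann. Probab.}, {\bf 26} (1998), 1446--1476.

\bibitem{Zh} Zhang, Y. Asymptotic behavior of a nonlocal KPP equation with a stationary ergodic nonlinearity. arXiv:1411.5423.

\end{thebibliography}
\end{document}
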